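\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sts}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}

\title[Tableaux and symmetrized poly-Bernoulli numbers]
{A short proof of the tableau model for symmetrized poly-Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'enyi and Matsusaka that weighted
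alternative tableaux of rectangular shape are enumerated by the Callan
polynomials, and so by the symmetrized poly-Bernoulli numbers. Adding a column
to a tableau acts as a difference operator whose eigenvectors are rising
factorials, and the theorem follows from the binomial series.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $k\geq 0$, the poly-Bernoulli polynomials of index $-k$ are given
in terms of the polylogarithm by
\begin{align}\label{pB}
\sum_{n=0}^\infty B_n^{(-k)}(x)\frac{t^n}{n!}
=e^{-xt}\frac{\mathrm{Li}_{-k}(1-e^{-t})}{1-e^{-t}}
=e^{-xt}\sum_{j=0}^\infty (j+1)^k(1-e^{-t})^j.
\end{align}
Their values at $x=0$ are Kaneko's poly-Bernoulli numbers \cite{K97}, which are
symmetric in $n$ and $k$. Kaneko, Sakurai and Tsumura \cite{KST} extended this
symmetry to the \emph{symmetrized poly-Bernoulli numbers}. In normalized form
these are
\begin{align}\label{spB}
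\widehat{\scB}_n^k(m):=\frac{1}{m!}\sum_{i=0}^m\st{m}{i}B_n^{(-k-i)}(m)
\qquad(n,k,m\geq0).
\end{align}
Here $\st{m}{i}$ is the unsigned Stirling number of the first kind, that is, the
coefficient of $a^i$ in the rising factorial
$a^{\overline{m}}=a(a+1)\cdots(a+m-1)$.

B\'enyi and Matsusaka \cite{BM} found three combinatorial models for these
numbers: $m$-barred Callan sequences, weighted barred Callan sequences, and
weighted alternative tableaux of rectangular shape. If $\calC_n^k(m)$,
$C_n^k(x)$ and $T_n^k(x)$ denote the respective enumerators, their main result
\cite[Theorem 4.3, Corollaries 3.7 and 4.4]{BM} reads
\begin{align}\label{goal}
T_n^k(x)=C_n^k(x)\quad\text{and}\quad
T_n^k(m)=\calC_n^k(m)=\widehat{\scB}_n^k(m).
\end{align}
They show that $T_n^k(x)$ and $C_n^k(x)$ satisfy a common recurrence involving
two binomial sums. For this they divide the tableaux into three classes and the
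Callan sequences into five, three of which need bijections with an auxiliary
element. The link with \eqref{spB} comes from a closed formula of \cite{KST}.
Hirose, Matsusaka, Sekigawa and Yoshizaki \cite{HMSY} later turned the common
recurrence into a recursive bijection, remarking that the closed formula is hard
to see on the tableaux themselves. They also gave a chain of bijections through
trees, which carries a different weight on the tableaux.

Our proof of \eqref{goal} needs no bijection, no recurrence for Callan
sequences, and no result of \cite{BM} or \cite{KST}. The only thing we count on
the tableau side is the set of fillings of one column. This count gives the
operator
\[
f(z)\longmapsto f(z)+(x+z)\bigl(f(z+1)-f(z)\bigr),
\]
which multiplies $(x+z)^{\overline{j}}$ by $j+1$. Hence $k$ columns produce the
factor $(j+1)^k$ of the polylogarithm in \eqref{pB}.

The tools are not new. Corteel and Williams \cite{CW} enumerate permutation
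tableaux by adding columns on the left and recording the unrestricted rows.
Closest to our Lemma~\ref{column} is an argument of Josuat-Verg\`es
\cite[Section 3]{JV}, who uses the top cell of the new column and the shift
$z\mapsto z+1$ for other statistics on staircase shapes. The difference of a
rising factorial is classical, and the final summation over $k$ is the one that
gives the duality in \cite{K97,KST}. What we add is the observation that the
weight of \cite{BM} only translates the variable of the column operator, so that
diagonalizing this operator proves the whole theorem.

Section 2 recalls the Callan sequences and reads off their generating function
from the definition. Section 3 contains the proof of \eqref{goal}. In Section 4
we draw some consequences, and Section 5 closes with a question.

\section{Barred Callan sequences and their weight}

We work with formal power series in $s$ and $t$ over $\Q[x,z]$. For
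$a\in\Q[x,z]$ and a series $u$ without constant term, the binomial series is
\begin{align}\label{binom}
\sum_{j=0}^\infty a^{\overline{j}}\,\frac{u^j}{j!}=(1-u)^{-a}.
\end{align}

A \emph{Callan sequence} of size $n\times k$ is a list
$(B_1;R_1)\cdots(B_j;R_j)$ with $j\geq0$, where the \emph{blue blocks} $B_i$ are
disjoint non-empty subsets of $\{1,\dots,k\}$ and the \emph{red blocks} $R_i$
are disjoint non-empty subsets of $\{1,\dots,n\}$. In \cite{BM} the unused
elements are written in an extra pair at the end. We omit this pair, since the
list determines it.

\begin{definition}[\cite{BM}]
An \emph{$m$-barred Callan sequence} is a Callan sequence together with $m$
identical bars placed before, between or after its pairs. Their number is
$\calC_n^k(m)$.

In a $1$-barred Callan sequence $\alpha$, compare the blue blocks by their least
elements, and regard the bar as smaller than every block. The \emph{weight}
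$w(\alpha)$ is the number of left-to-right minima, other than the bar, in the
word formed by the blue blocks and the bar. The \emph{Callan polynomial} is
$C_n^k(x):=\sum_\alpha x^{w(\alpha)}$, summed over the $1$-barred Callan
sequences of size $n\times k$.
\end{definition}

\begin{example}
The sequence $(\underline{3};1)(4;2,4)(\underline{1};3)\,|\,(2;5)$ has weight
$2$. The blocks that contribute are underlined.
\end{example}

The following generating function is known (see \cite[Theorem 2.5]{HMSY}). We
include the direct count, which follows \cite{BM}.

\begin{proposition}\label{callan}
We have $\calC_n^k(m)=C_n^k(m)$ for all $n,k,m\geq0$, and
\begin{align}\label{Cgf}
\sum_{n,k\geq0}C_n^k(x)\frac{t^n}{n!}\frac{s^k}{k!}
=\sum_{j=0}^\infty (x+1)^{\overline{j}}\,\frac{e^s(e^s-1)^j}{j!}\,e^t(e^t-1)^j
=\frac{e^{s+t}}{(e^s+e^t-e^{s+t})^{x+1}}.
\end{align}
\end{proposition}

\begin{proof}
Fix the number $j$ of pairs. The set of blue blocks and the list of red blocks
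have the exponential generating functions $e^s(e^s-1)^j/j!$ and $e^t(e^t-1)^j$.
To arrange the blue blocks, start with the bar and insert them in increasing
order. The $i$th block has $i+1$ possible places. The first place raises the
weight by one and the others preserve it, so the arrangements contribute
$(x+1)\cdots(x+j)$. This gives the first equality in \eqref{Cgf}, and the second
is \eqref{binom} with $u=(e^s-1)(e^t-1)$. If we start with $m$ bars instead, the
$i$th block has $m+i$ places, whence $\calC_n^k(m)=C_n^k(m)$.
\end{proof}

\section{Weighted alternative tableaux and the column operator}

We now come to the third model and to the proof of the main result.

\begin{definition}[\cite{N11,BM}]
An \emph{alternative tableau} of size $n\times k$ is an array of $n$ rows and
$k$ columns in which each cell is empty or holds one of the arrows $\leftarrow$
and $\downarrow$. The cells to the left of a $\leftarrow$ in its row, and the
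cells below a $\downarrow$ in its column, must be empty. The set of these
tableaux is $\calT_n^k$. It has one element if $n=0$ or $k=0$.

Call a $\leftarrow$ \emph{leading} if every row above it has a $\leftarrow$
strictly further to the right. The \emph{weight} $w(\lambda)$ is the number of
leading arrows of $\lambda$, and
$T_n^k(x):=\sum_{\lambda\in\calT_n^k}x^{w(\lambda)}$.
\end{definition}

This is the weight of \cite{BM} with its two conditions stated at once: the
arrow lies in the initial run of rows having a $\leftarrow$, and it lies to the
left of every higher $\leftarrow$. As usual, a row without a $\leftarrow$ is
called \emph{free}.

\begin{example}
The following tableau has weight $2$ and one free row. Its leading arrows are
drawn as $\Leftarrow$.
\[
\begin{array}{|c|c|c|c|}\hline
 & &\Leftarrow&\downarrow\\ \hline
 & &\leftarrow& \\ \hline
\Leftarrow&\downarrow& & \\ \hline
 &\phantom{\leftarrow}&\downarrow&\phantom{\leftarrow}\\ \hline
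\end{array}
\]
\end{example}

Let $r(\lambda)$ be the number of free rows of $\lambda$, and put
\[
P_n^k(z):=\sum_{\lambda\in\calT_n^k}x^{w(\lambda)}z^{r(\lambda)},
\]
so that $P_n^0(z)=z^n$ and $P_n^k(1)=T_n^k(x)$. The \emph{column operator} is
the $\Q[x]$-linear map
\[
Lf(z):=f(z)+(x+z)\bigl(f(z+1)-f(z)\bigr)
\]
on $\Q[x,z]$. From $a\,(a+1)^{\overline{j}}=(a+j)\,a^{\overline{j}}$ with
$a=x+z$, we see that
\begin{align}\label{eigen}
L\,(x+z)^{\overline{j}}=(j+1)\,(x+z)^{\overline{j}}\qquad(j\geq0).
\end{align}

\begin{lemma}\label{column}
For all $n,k\geq0$, we have $P_n^k(z)=L^kz^n$.
\end{lemma}

\begin{proof}
Each tableau in $\calT_n^{k+1}$ arises in exactly one way by adding a column on
the left of some $\lambda\in\calT_n^k$, and this does not change which arrows of
$\lambda$ are leading. By linearity and induction on $k$, it suffices to show
that the extensions of $\lambda$ contribute $x^{w(\lambda)}Lz^r$, where
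$r=r(\lambda)$.

Only the $r$ new cells in the free rows of $\lambda$ can be filled, and the only
restriction is that no arrow lies below a $\downarrow$. If $r=0$, the column is
empty, in agreement with $L1=1$. Let $r\geq1$. A new $\leftarrow$ is leading
exactly when no free row of $\lambda$ lies above it. So a $\leftarrow$ gives a
factor $x$ in the highest of the $r$ cells and a factor $1$ in the others. Each
of the $r$ cells without a $\leftarrow$ gives a factor $z$, because its row
stays free.

If the highest cell holds a $\downarrow$, we get $z^r$. Otherwise this cell
gives $x+z$. Suppose that $i$ of the other $r-1$ cells lie above the
$\downarrow$, where $i=r-1$ means that there is no $\downarrow$. These $i$ cells
give $z+1$ each, and the remaining ones give $z$ each. The total is
\[
z^r+(x+z)\sum_{i=0}^{r-1}(z+1)^iz^{r-1-i}
=z^r+(x+z)\bigl((z+1)^r-z^r\bigr)=Lz^r.\qedhere
\]
\end{proof}

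\begin{theorem}\label{main}
For all $n,k\geq0$, we have $T_n^k(x)=C_n^k(x)$.
\end{theorem}

\begin{proof}
The binomial series \eqref{binom} with $u=1-e^{-t}$ gives
\[
\sum_{n=0}^\infty z^n\frac{t^n}{n!}=e^{-xt}e^{(x+z)t}
=e^{-xt}\sum_{j=0}^\infty\frac{(x+z)^{\overline{j}}}{j!}(1-e^{-t})^j.
\]
Apply $L^k$ to the coefficient of each $t^n$, which involves only the terms with
$j\leq n$, and then put $z=1$. By Lemma \ref{column} and \eqref{eigen},
\begin{align}\label{key}
\sum_{n=0}^\infty T_n^k(x)\frac{t^n}{n!}
=e^{-xt}\sum_{j=0}^\infty\frac{(x+1)^{\overline{j}}}{j!}(j+1)^k(1-e^{-t})^j.
\end{align}
Multiplying by $s^k/k!$ and summing over $k$ replaces $(j+1)^k$ with
$e^{(j+1)s}$. By \eqref{binom} again,
\[
\sum_{n,k\geq0}T_n^k(x)\frac{t^n}{n!}\frac{s^k}{k!}
=\frac{e^{s-xt}}{\bigl(1-e^s(1-e^{-t})\bigr)^{x+1}}
=\frac{e^{s+t}}{(e^s+e^t-e^{s+t})^{x+1}},
\]
which is the series \eqref{Cgf}.
\end{proof}

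\begin{corollary}\label{numbers}
For all $n,k,m\geq0$, we have
\[
T_n^k(m)=C_n^k(m)=\calC_n^k(m)=\widehat{\scB}_n^k(m).
\]
\end{corollary}

\begin{proof}
Substitute \eqref{pB} into \eqref{spB}. Since
\[
\frac1{m!}\sum_{i=0}^m\st{m}{i}(j+1)^i=\frac{(j+1)^{\overline{m}}}{m!}
=\frac{(m+1)^{\overline{j}}}{j!},
\]
the series $\sum_n\widehat{\scB}_n^k(m)t^n/n!$ is the right-hand side of
\eqref{key} at $x=m$. Thus $\widehat{\scB}_n^k(m)=T_n^k(m)$. Theorem \ref{main}
and Proposition \ref{callan} give the other equalities.
\end{proof}

This completes the proof of \eqref{goal}.

\begin{example}
Applying $L^k$ to $z^2=(x+z)^{\overline{2}}-(2x+1)(x+z)+x^2$ and putting $z=1$,
we find
\[
T_2^k(x)=3^k(x+1)(x+2)-2^k(2x+1)(x+1)+x^2.
\]
For $k=2$ this is $2x^2+15x+14$, in agreement with the list of $31$ tableaux in
\cite{BM}.
\end{example}

\section{Applications}

The closed formula and the duality of \cite{KST} were not used above, and they
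now come out as consequences. The Stirling numbers of the second kind satisfy
$\sum_n\sts{n+1}{j+1}t^n/n!=e^t(e^t-1)^j/j!$, so Theorem \ref{main} and the
middle expression in \eqref{Cgf} give
\begin{align}\label{closed}
T_n^k(x)=\sum_{j=0}^{\min(n,k)}j!\,(x+1)^{\overline{j}}
\sts{n+1}{j+1}\sts{k+1}{j+1}=T_k^n(x).
\end{align}

B\'enyi and Matsusaka \cite[Theorem 5.1]{BM} also extended a recurrence of Ohno
and Sasaki \cite{OS} to the Callan polynomials. Their identity reflects the fact
that the eigenvalues of $L$ are $1,2,3,\dots$.

\begin{theorem}[\cite{BM}]
If $n\geq0$ and $m>k\geq0$, then
\[
\sum_{\ell=0}^m(-1)^\ell\st{m+1}{\ell+1}C_{n+\ell}^k(x)=0.
\]
\end{theorem}

\begin{proof}
The monomial $z^k$ is a $\Q[x]$-linear combination of the polynomials
$(x+z)^{\overline{j}}$ with $j\leq k<m$. Hence, by \eqref{eigen},
\[
0=L^n(1-L)(2-L)\cdots(m-L)z^k
=\sum_{\ell=0}^m(-1)^\ell\st{m+1}{\ell+1}L^{n+\ell}z^k.
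\]
At $z=1$ the polynomial $L^{n+\ell}z^k$ becomes $T_k^{n+\ell}(x)$, which equals
$C_{n+\ell}^k(x)$ by \eqref{closed} and Theorem \ref{main}.
\end{proof}

Finally, the proof gives the joint distribution of the weight and the number of
free rows.

\begin{proposition}
We have
\[
\sum_{n,k\geq0}P_n^k(z)\frac{t^n}{n!}\frac{s^k}{k!}
=\frac{e^{s+zt}}{(e^s+e^t-e^{s+t})^{x+z}}.
\]
\end{proposition}

\begin{proof}
If we do not put $z=1$ in the proof of Theorem \ref{main}, we arrive at
$e^{s-xt}\bigl(1-e^s(1-e^{-t})\bigr)^{-x-z}$, which is the stated series.
\end{proof}

At $x=1$, where the weight disappears, this is a specialization of the series
obtained for non-ambiguous trees by Aval, Boussicault, Delcroix-Oger, Hivert and
Laborde-Zubieta \cite{ABDHL}.

\section{Further problems}

In \cite[Section 6]{BM} a second weight is defined through the down arrows, and
a recurrence is conjectured for the joint distribution of the two weights. We do
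not treat this conjecture here. The effect of a new column on the second weight
depends on the positions of the earlier down arrows, so Lemma \ref{column} does
not carry over as it stands. Is there a refinement of the column operator that
records these positions and still has explicit eigenvectors?

\end{document}
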